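\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
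\DeclareMathOperator{\trdeg}{trdeg}

\title{Hilbert's fourteenth problem in complexity one for non-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knop proved that a normal unirational variety on which a reductive group $G$ acts with complexity at most one has a finitely generated ring of regular functions. We prove the same for $G\times\Ga$, for all multi-section rings and in all characteristics. In characteristic zero we show that the theorem fails for every other non-reductive connected linear algebraic group. In particular, every normal projective rational surface with a positive-dimensional automorphism group is a Mori dream space, and every subgroup of codimension two in a maximal unipotent subgroup of $G$ has finitely generated invariants on all affine $G$-varieties. In characteristic zero we also give explicit generators for the Cox rings of the surfaces to which the proof reduces, and we construct a rational surface with big tangent bundle which is not a Mori dream space.
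\end{abstract}

\maketitle

\section{Introduction}

In its geometric form, Hilbert's fourteenth problem asks when the ring $k[X]$ of regular functions on a normal variety $X$ is finitely generated.\footnote{Throughout, $k$ is an algebraically closed field, of any characteristic unless stated otherwise. Varieties are irreducible and algebraic groups are smooth.} The same question arises for the {\em multi-section rings}
\[
R(X;D_1,\dots,D_r):=\bigoplus_{n\in\ZZ^r}H^0(X,n_1D_1+\dots+n_rD_r)
\]
of Weil divisors $D_1,\dots,D_r$, and for the Cox ring, which is a quotient of one of them. Projective varieties with finitely generated Cox ring are called {\em Mori dream spaces} (see \cite{HK,ADHL}). Finite generation fails in general \cite{Nag}, but it holds when $X$ has enough symmetry. If a connected linear algebraic group acts on $X$, the {\em complexity} of the action is the least codimension of an orbit of a Borel subgroup. Knop \cite{Kno} proved that $k[X]$ is finitely generated if $X$ is unirational, the complexity is at most one, and the group is reductive. This is why unirational projective varieties with such an action are Mori dream spaces; see \cite{BK} for their Mori theory and \cite{HS} for the Cox rings in the case of a torus. Knop also showed that neither of the first two hypotheses can be dropped. This article is about the third.

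\begin{question}\label{question}
For which connected linear algebraic groups does Knop's theorem hold? In particular, is every projective rational surface with a non-trivial action of such a group a Mori dream space?
\end{question}

Some restriction on the group is needed, since Hassett and Tschinkel found an equivariant compactification of $\Ga^3$ which is not a Mori dream space (\cite{HT}, see \cite[Example 3.7]{Cas}). The second part of the question belongs to the open problem of classifying Mori dream surfaces (see e.g.\ \cite{GMMP}). A smooth rational surface is known to be a Mori dream space if $-K$ is big \cite{TVV}, or if $\kappa(-K)=1$ and the effective cone is polyhedral \cite{AL}. Much less is known when $\kappa(-K)\le 0$ \cite[Section 4.3]{Cas}, and on a rational surface with a $\Ga$-action $-K$ need not even be pseudo-effective (Example \ref{ex-field}). We answer both parts of Question \ref{question}: the first in characteristic zero, and the second in all characteristics.

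\begin{thm}\label{main}
Let $G$ be a connected reductive group, and let $X$ be a normal unirational variety on which $G\times\Ga$ acts with complexity at most one. Then every multi-section ring of $X$ is finitely generated. In particular $k[X]$ is finitely generated, and if $X$ is projective then it is a Mori dream space.
\end{thm}

\begin{thm}\label{classification}
Assume $\operatorname{char}k=0$. For a connected linear algebraic group $H$ the following are equivalent:
\begin{enumerate}[(a)]
\item $k[X]$ is finitely generated for every normal unirational $H$-variety $X$ of complexity at most one.
\item Every smooth projective unirational $H$-variety of complexity at most one is a Mori dream space.
\item The unipotent radical of $H$ is central and has dimension at most one.
\end{enumerate}
\end{thm}

The varieties of Theorem \ref{main} can have complexity two with respect to $G$, which is the range where Knop's theorem fails. Here are two consequences.

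\begin{cor}\label{cor-surface}
A normal projective rational surface whose automorphism group has positive dimension is a Mori dream space. In characteristic zero this applies to every normal projective rational surface with a non-zero global vector field.
\end{cor}

\begin{cor}\label{cor-groups}
\mbox{}
\begin{enumerate}
\item Let $N$ be a closed subgroup of codimension at most two in a maximal unipotent subgroup of a connected reductive group $G$. Then $k[Z]^N$ is finitely generated for every affine $G$-variety $Z$.
\item If $s\le 2$, then every normal projective equivariant compactification of $\Gm^r\times\Ga^s$ is a Mori dream space.
\end{enumerate}
\end{cor}

These statements are sharp over $\mathbb C$. Nagata's counterexample \cite{Nag} comes from a subgroup of codimension three in a maximal unipotent subgroup of $\mathrm{SL}_2^{16}$, and the example of \cite{HT} has $s=3$. In Corollary \ref{cor-surface} the vector field cannot be replaced by a section of $\operatorname{Sym}^2T$, even when the tangent bundle $T$ is big (Example \ref{ex-big}).\\

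The proof of Theorem \ref{main} reduces to a class $\cS$ of smooth surfaces, fibred over $\PP^1$ by the orbit closures of $\Ga$. Sections of line bundles on $S\in\cS$ are polynomials in a fibre coordinate $y$, and the difficulty is to find global sections with a prescribed leading coefficient. In characteristic zero, the operator $\partial/\partial y$ shows that the sheaves of leading coefficients grow as the degree in $y$ drops. This removes the obstruction, and every nef divisor turns out to be base point free (Theorem \ref{zero}). In characteristic $p$ that argument fails, and we use Keel's theorem \cite{Kee} together with a construction of additive polynomials (Theorem \ref{surface}).

The closest earlier results on surfaces are the following. Galindo, Monserrat and Moreno-\'Avila \cite{GMM} proved that a blow-up of the Hirzebruch surface $\mathbb F_m$ is a Mori dream space once $m$ exceeds a bound depending on the combinatorics of the blown-up points. For large $m$ these surfaces carry a $\Ga$-action, so the existence of such a bound also follows from Corollary \ref{cor-surface}. Mondal \cite{Mon} treated compactifications of $\mathbb C^2$ with polynomial key forms. He obtained generators of their Cox rings by cancelling the leading term in $y$ of a section against a product of approximate roots, and we use the same scheme for the generators in Theorem \ref{zero}. In \cite{Mon} the existence of these global polynomials is the hypothesis, whereas here it has to be derived from the group action.\\

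Section \ref{background} collects what we need about multi-section rings, group actions and ruled surfaces; two standard lemmas are proved in the appendix. We introduce the class $\cS$ in Section \ref{class} and study its Cox rings in Section \ref{cox}. Theorem \ref{main} and its corollaries are proved in Section \ref{higher}. Section \ref{converse} contains the proof of Theorem \ref{classification} and the two examples.

\section{Background}\label{background}

\subsection{Multi-section rings and group actions}
For a smooth projective rational variety $S$, the Cox ring $\Cox(S)$ is the multi-section ring of any divisors whose classes form a basis of $\Pic S$. We write $z_C\in\Cox(S)$ for a section defining an effective divisor $C$. The next two lemmas are proved in Section \ref{appendix}.

\begin{lemma}\label{monoid}
Let $S$ be a smooth projective rational variety with finitely generated Cox ring. Let $M$ be a finitely generated submonoid of a lattice, and let $m\mapsto D(m)$ be an additive map from $M$ to the divisors on $S$. Then $\bigoplus_{m\in M}H^0(S,D(m))$ is finitely generated.
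\end{lemma}

\begin{lemma}\label{criterion}
Let $S$ be a smooth projective rational surface. If the effective classes form a finitely generated monoid and every nef divisor is semiample, then $\Cox(S)$ is finitely generated.
\end{lemma}

The following results hold in every characteristic.

\begin{thm}\label{tools}
\mbox{}
\begin{enumerate}
\item\label{ros} {\em (\cite{Ros}, see also \cite{Pop})} Let a connected solvable linear algebraic group $B$ act on a variety $X$. Then $\trdeg_k k(X)^B$ is the least codimension of a $B$-orbit, and $k(X)$ is purely transcendental over $k(X)^B$.
\item\label{gro} {\em (\cite[Theorem 16.2]{Gro})} Let a connected reductive group with maximal unipotent subgroup $U$ act rationally on a commutative $k$-algebra $A$. Then $A$ is finitely generated if and only if $A^U$ is.
\item\label{lin} {\em (see \cite{Bri})} If $H$ is a connected linear algebraic group with $\Pic H=0$, then every line bundle on a normal $H$-variety is $H$-linearizable.
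\end{enumerate}
\end{thm}

\subsection{Ruled surfaces}\label{ruled}
Let $S$ be a smooth projective surface, let $\pi:S\to\PP^1$ be a morphism whose generic fibre is a projective line, and let $\Delta\subset S$ be a section. We write $F_b$ for the scheme-theoretic fibre over $b$, and $F$ for its class. A divisor is {\em vertical} if it is supported in fibres, and {\em $\pi$-nef} if it has non-negative degree on every vertical curve.

The surface $S$ is an iterated blow-up of a Hirzebruch surface. Thus each fibre is supported on a tree of smooth rational curves with normal crossings, and $R^1\pi_*\cO_S=0$. It follows that $H^1(\cO_Z)=0$ for every effective vertical divisor $Z$.

\begin{lemma}\label{relative}
If $D$ is $\pi$-nef, then $\pi^*\pi_*\cO(D)\to\cO(D)$ is surjective and $R^1\pi_*\cO(D)=0$.
\end{lemma}

\begin{proof}
Let $Z:=F_b$. Since $H^1(\cO_Z)=0$, a line bundle on $Z$ is determined by its degrees on the components \cite[Theorem 1.7]{Art}. Hence $\cO_Z(D)\cong\cO_Z(A)$, where $A$ is an effective Cartier divisor on $Z$ cut out by transversal germs at $D\cdot\Gamma$ general points of each component $\Gamma$. These points can be moved, so $\cO_Z(D)$ is globally generated. The map $\cO_Z\to\cO_Z(A)$ has cokernel of finite length, so $H^1(\cO_Z(D))=0$. The lemma follows by cohomology and base change.
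\end{proof}

\begin{defn}
Take the component meeting $\Delta$ as the root of the dual tree of a fibre. A {\em successor} of a component $\Gamma$ is an adjacent component farther from the root. We call $\Gamma$ an {\em end} if it has no successor. In particular an irreducible fibre is an end.
\end{defn}

\begin{lemma}\label{unloading}
Let $D$ be $\pi$-nef. There is an effective divisor $Z$, supported in the reducible fibres and disjoint from $\Delta$, such that $D-Z$ is $\pi$-nef and has degree zero on every vertical curve which is not an end.
\end{lemma}

\begin{proof}
Let $\Gamma\subset F_b$ have a successor $\Gamma'$, and let $W$ be the union of $\Gamma'$ and its iterated successors. We use Laufer's computation sequence \cite{Lau}: start with $Y:=\Gamma'$, and as long as some component $C$ of $W$ has $Y\cdot C>0$, replace $Y$ by $Y+C$.

Let $F_W$ be the part of $F_b$ supported on $W$, so that $F_W\cdot C\le 0$ for $C\subset W$. If $Y\le F_W$ and $Y\cdot C>0$, then $(F_W-Y)\cdot C<0$, and so $Y+C\le F_W$. The process therefore stops, at a divisor $Y$ with $Y\cdot C\le0$ for all $C\subset W$. The identity
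\[
\chi(\cO_{Y+C})=\chi(\cO_Y)+1-Y\cdot C
\]
shows that $\chi(\cO_Y)\le1$ throughout. Since $H^1(\cO_{Y+\Gamma})=0$, it also gives $1\le\chi(\cO_{Y+\Gamma})\le2-Y\cdot\Gamma$. Hence $Y\cdot\Gamma=1$.

Subtracting $(D\cdot\Gamma)Y$ from $D$ thus makes the degree on $\Gamma$ zero. It does not lower the degrees on the components of $W$, and it does not change the degree on any other vertical curve. Do this for all $\Gamma$ which are not ends, in order of increasing distance from the root.
\end{proof}

\section{Surfaces admitting an action of the additive group}\label{class}

\begin{defn}\label{S-defn}
Let $\cS$ be the class of smooth projective surfaces $S$ with a $\Ga$-action for which there are $x,y\in k(S)$ such that
\begin{enumerate}
\item $k(S)=k(x,y)$, and $x$ defines a morphism $\pi:S\to\PP^1$;
\item $t\in\Ga$ acts by $x\mapsto x$, $y\mapsto y+a(t)$, where $a(t)$ is a monic additive polynomial with coefficients in $K:=k(x)$.
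\end{enumerate}
\end{defn}

In characteristic zero $a(t)=t$. The generic fibre of $\pi$ is $\PP^1_K$, and we let $\Delta$ be the closure of its point $y=\infty$. We are then in the situation of Section \ref{ruled}.

\begin{prop}\label{model}
Let $\Phi$ be the function field of a unirational surface, with a non-trivial rational action of $\Ga$. Then $\Phi$ has an equivariant model $S\in\cS$. Given finitely many $\Ga$-invariant divisorial valuations of $\Phi$, there is an iterated blow-up of $S$ in $\cS$ on which their centres are curves.
\end{prop}

\begin{proof}
By Weil's regularization theorem \cite{Wei} and Sumihiro's theorem \cite{Sum}, $\Phi$ has a normal projective model with a regular $\Ga$-action. Its singular points are fixed. Repeatedly blowing them up and normalizing gives a smooth projective equivariant model.

The invariant field $K$ has transcendence degree one, so $K=k(x)$ by L\"uroth's theorem. By Theorem \ref{tools}\eqref{ros}, $\Phi$ is the function field of $\PP^1_K$. The action is therefore given by a homomorphism from $\Ga$ to $\mathrm{PGL}_2$ over $K$. It fixes a $K$-point of $\PP^1_K$, by Borel's fixed point theorem for split solvable groups. In a coordinate $y$ with a pole at that point it reads $y\mapsto y+a(t)$, with $a\ne 0$ additive. Dividing $y$ by the leading coefficient of $a$ makes $a$ monic.

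The indeterminacy points of $x$ are fixed, and so is the centre of an invariant valuation whenever it is a point. After finitely many blow-ups of such points, $x$ is a morphism and the given valuations are centred at curves \cite[Lemma 2.45]{KM}.
\end{proof}

\begin{lemma}\label{effective}
Let $S\in\cS$.
\begin{enumerate}
\item Every divisor is linearly equivalent to $n\Delta+V$ with $V$ vertical, and such divisors are $\Ga$-invariant.
\item Every effective divisor is linearly equivalent to an effective divisor of this form.
\item The effective classes form a finitely generated monoid. Every curve of negative self-intersection is $\Delta$ or is vertical. A divisor $D$ is nef if and only if it is $\pi$-nef and $D\cdot\Delta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\infty$ generates $\Pic\PP^1_K$ and is fixed, and the connected group $\Ga$ preserves each component of each fibre. This proves (1). If $D=n\Delta+V$ has a non-zero section, then the $\Ga$-module $H^0(S,D)$ contains a non-zero invariant $f$. Then $f\in K$, and $D+\operatorname{div}f$ is as required in (2). Assertion (3) follows from (2).
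\end{proof}

\section{Cox ring of $S\in\cS$}\label{cox}

\begin{notation}
In this section $S\in\cS$. For $D=n\Delta+V$ with $V$ vertical, put $\cE(D):=\pi_*\cO(D)$. Its local sections are polynomials in $K[y]$ of degree at most $n$; in particular $\cE(D)=0$ if $n<0$. For $n\ge0$, let $\cL(D)\subset K$ be the invertible sheaf on $\PP^1$ formed by their coefficients of $y^n$.
\end{notation}

There is an exact sequence
\begin{equation}\label{sequence}
0\to\cE(D-\Delta)\to\cE(D)\to\cL(D)\to0,
\end{equation}
which identifies $\cL(D)$ with the image of $\cE(D)$ in $\cO(D)|_\Delta$. So Lemma \ref{relative} gives
\begin{equation}\label{degree}
\cL(D)\cong\cO(D)|_\Delta\quad\text{if $D$ is $\pi$-nef.}
\end{equation}
Let $f(y)$ be a local section of $\cE(D)$. Since $D$ is invariant, $f(y+a(t))$ is a local section for every $t\in k$. As $k$ is infinite, interpolation shows that
\begin{equation}\label{coefficients}
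\text{the coefficient of each power of $t$ in $f(y+a(t))$ is a local section of $\cE(D)$.}
\end{equation}

Fix a finite set $\Sigma\subset\PP^1$ with at least two points, such that all reducible fibres lie over $\Sigma$. Let $M$ be the monoid of nef classes which have degree zero on $\Delta$ and on every vertical curve that is not an end. The unimodular lattice $\Pic S$ is generated by $\Delta$ and the vertical curves, subject only to the relations $F_b\sim F_{b'}$. Hence $D\mapsto(D\cdot\Gamma)_\Gamma$ identifies $M$ with the monoid of families $(a_\Gamma)$ of non-negative integers, indexed by the ends over $\Sigma$, such that
\[
\sum_{\Gamma\subset F_b}e_\Gamma a_\Gamma\quad\text{is independent of }b\in\Sigma.
\]
Here $e_\Gamma$ is the multiplicity of $\Gamma$ in its fibre. By Gordan's lemma $M$ has a finite set of generators $N_1,\dots,N_s$.

\begin{thm}\label{zero}
Assume $\operatorname{char}k=0$.
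\begin{enumerate}
\item Every nef divisor $D$ on $S$ is base point free, and $H^1(S,D)=H^2(S,D)=0$.
\item For each $i$ there is $f_i\in H^0(S,N_i)$ with no zero on $\Delta$. For any such choice, $\Cox(S)$ is generated by $f_1,\dots,f_s$, $z_\Delta$, and the $z_\Gamma$ for the vertical curves $\Gamma$ over $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume $D=n\Delta+V$, where $n=D\cdot F\ge0$. Let $0\le j<n$. Taking the coefficient of $t$ in \eqref{coefficients} shows that $\partial/\partial y$ maps $\cE(D-j\Delta)$ to $\cE(D-(j+1)\Delta)$. It multiplies the coefficient of $y^{n-j}$ by $n-j\neq0$. Therefore
\[
\cL(D)\subseteq\cL(D-\Delta)\subseteq\dots\subseteq\cL(D-n\Delta).
\]
The first of these sheaves has degree $D\cdot\Delta\ge0$ by \eqref{degree}. By \eqref{sequence}, $\cE(D)$ is then an iterated extension of line bundles of non-negative degree on $\PP^1$. So it is globally generated and has no higher cohomology. Now apply Lemma \ref{relative} and the Leray spectral sequence.

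(2) The $f_i$ exist by (1), because $N_i\cdot\Delta=0$. Let $R$ be the subalgebra generated by the listed elements, and let $0\ne h\in H^0(S,D)$. We show $h\in R$ by induction on the degree of $D$ with respect to an ample divisor. In degree zero $h$ is constant.

If $D$ is not nef, then $D\cdot C<0$ for a curve $C$ of negative self-intersection. By Lemma \ref{effective}, $C$ is $\Delta$ or lies over $\Sigma$. Since $z_C$ divides $h$, the induction applies.

Let $D$ be nef. Put $m:=D\cdot\Delta$ and take $Z$ from Lemma \ref{unloading}. The class of $D-Z-mF$ lies in $M$ by Lemma \ref{effective}, so it is the degree of a monomial $f$ in the $f_i$. Let $u_0,u_1\in R$ define two distinct fibres over $\Sigma$. Neither $z_Z$ nor $f$ has a zero on $\Delta$. Hence the sections
\[
z_Z\,f\,u_0^iu_1^{m-i}\in R\cap H^0(S,D),\qquad 0\le i\le m,
\]
restrict to a basis of $H^0(\Delta,\cO(D)|_\Delta)$. After subtracting a linear combination of them, $h$ is divisible by $z_\Delta$, and the induction applies again.
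\end{proof}

\begin{thm}\label{surface}
In any characteristic, every nef divisor on $S\in\cS$ is semiample, and $\Cox(S)$ is finitely generated.
\end{thm}

\begin{proof}
By Lemmas \ref{criterion} and \ref{effective} it is enough to prove the first assertion, and by Theorem \ref{zero} we may assume $\operatorname{char}k=p>0$. Let $D$ be nef. The effective cone is rational polyhedral, hence contains the nef cone. Passing to a multiple, we may therefore assume that $D=n\Delta+V$ is effective.

Suppose $D^2>0$. Keel's theorem \cite[Theorem 0.2]{Kee} states that $D$ is semiample if its restriction to the reduced union of the curves $C$ with $D\cdot C=0$ is semiample. These curves have negative self-intersection by the Hodge index theorem, so each is $\Delta$ or is vertical. They form a disjoint union of trees of smooth rational curves with normal crossings, and $\cO(D)$ is trivial on it. Thus $D$ is semiample.

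If $D^2=0$ and $n=0$, then the class of $D$ is a rational multiple of $F$ by Zariski's lemma on fibres.

It remains to treat the case $D^2=0$, $n>0$. Then $D$ has degree zero on each of its components. Put $Y:=S\setminus\Supp D$. It suffices to find a non-constant regular function on $Y$. Indeed, some $|mD|$ then has a non-zero moving part $D'$, and $D\cdot D'=0$. By the Hodge index theorem the class of $D'$ is a positive rational multiple of that of $D$. So $D'^2=0$, the system $|D'|$ has no base point, and $D$ is semiample.

\begin{claim}\label{monic}
$\cL(D)=\cO_{\PP^1}$ as subsheaves of $K$.
\end{claim}

\begin{proof}
Since $D\cdot F>0$, the support of $V$ contains no whole fibre. Hence $\cE(V)=\cO_{\PP^1}$. Let $f$ be a local section of $\cE(D)$ in which $y^n$ has coefficient $c$. As $a$ is monic, $c$ is the coefficient of $t^{n\deg a}$ in $f(y+a(t))$. By \eqref{coefficients}, $c$ is a section of $\cE(D)\cap K=\cE(V)$. So $\cL(D)\subseteq\cO_{\PP^1}$. Equality holds because $\deg\cL(D)=D\cdot\Delta=0$.
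\end{proof}

For a closed point $b\in\PP^1$ with local ring $\cO_b$, let
\[
B_b:=\bigcup_{m\ge0}\cE(mD)_b\subset K[y].
\]
This is the ring of regular functions on $Y\times_{\PP^1}\Spec\cO_b$. It is integrally closed in $K(y)$, it contains $\cO_b$, and $k[Y]=\bigcap_bB_b$.

\begin{claim}\label{frobenius}
The images of $y,y^p,y^{p^2},\dots$ in $K[y]/(B_b+K)$ span a finite-dimensional vector space over $k$.
\end{claim}

\begin{proof}
By Lemma \ref{relative} there is $P\in\cE(D)_b$ which, as a section of $\cO(D)$, vanishes neither at $\Delta\cap F_b$ nor identically on any component of $F_b$. Its coefficient of $y^n$ generates $\cL(D)_b$. By Claim \ref{monic} we may take $P$ monic of degree $n$.

Let $C$ be the zero scheme of this section; it is proper over $\cO_b$. Since $\cO(D)$ has degree zero on the components of $D$, the closed fibre of $C$ misses $\Supp D$. By properness, so does $C$. Every element of $B_b$ therefore restricts to a regular function on $C$, and such a function is integral over $\cO_b$.

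Let $\theta=\theta_1,\dots,\theta_n$ be the roots of $P$ in an algebraic closure $\bar K$, with multiplicity, and let $\bar\cO$ be the integral closure of $\cO_b$ in $\bar K$. Applying the last remark to $P(y+a(t))\in B_b$ gives
\[
\prod_{j=1}^n\bigl(a(t)+\theta-\theta_j\bigr)\in\bar\cO\quad\text{for all }t\in k.
\]
By interpolation, this monic polynomial in $t$ has coefficients in $\bar\cO$. The same is then true of its monic factors. Since $a(0)=0$, we get $\theta-\theta_j\in\bar\cO$ for all $j$.

Put $u:=y-\theta$. We have shown that $P$ is a monic element of $\bar\cO[u]$. So $\bar\cO[u]$ is integral over $\cO_b[P]\subseteq B_b$, and consequently
\[
\bar\cO[u]\cap K[y]\subseteq B_b.
\]
Let $r_i\in K[y]$ and $s_i\in\bar\cO[u]$ be the remainders of $y^{p^i}$ and $u^{p^i}$ on division by $P$. From $y^{p^i}=u^{p^i}+\theta^{p^i}$ we get $r_i=s_i+\theta^{p^i}$. Thus
\[
y^{p^i}-r_i=u^{p^i}-s_i\in B_b.
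\]
Let $z$ be a uniformizer of $\cO_b$. Choose $e\geq 0$ with $z^e\theta^j\in\bar\cO$ and $z^ey^j\in B_b$ for $0\le j<n$. The coefficients of $y,\dots,y^{n-1}$ in $r_i$ agree with those in $s_i$, so they lie in $z^{-e}\bar\cO\cap K=z^{-e}\cO_b$. Hence the class of every $y^{p^i}$ lies in the image of the finite-dimensional space $\bigoplus_{0<j<n}(z^{-e}\cO_b/z^e\cO_b)\,y^j$.
\end{proof}

We have $y\in B_b$ for all but finitely many $b$. Apply Claim \ref{frobenius} to the remaining points simultaneously. This gives a non-zero polynomial $A=\sum_i\alpha_iy^{p^i}$ with $\alpha_i\in k$, and elements $c_b\in K$, almost all zero, such that $A-c_b\in B_b$ for every $b$. Since $H^1(\PP^1,\cO)=0$, there is $c\in K$ with $c-c_b\in\cO_b$ for every $b$. Then $A-c$ is a non-constant regular function on $Y$.
\end{proof}

\section{Multi-section rings of $G\times\Ga$-varieties of complexity one}\label{higher}

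As in \cite{Kno} and, for tori, \cite{HS}, we pass to a model of the field of invariants of a Borel subgroup of $G$. In our situation this model can be a surface, and the point is that it can be chosen in $\cS$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{tools}\eqref{ros} and L\"uroth's theorem, $X$ is rational. So its class group is finitely generated, and the assertion about projective $X$ follows from the one about multi-section rings.

We first reduce to the ring $k[X]$. Replacing $X$ by its smooth locus does not change $R:=R(X;D_1,\dots,D_r)$. Replacing $G$ by a finite cover, we may assume that it is the product of a torus and a simply connected group. By Theorem \ref{tools}\eqref{lin} the line bundles $\cO(D_i)$ are then $G\times\Ga$-linearizable. So $(G\times\Gm^r)\times\Ga$ acts on the associated $\Gm^r$-torsor $\hat X\to X$ with complexity at most one. Moreover $\hat X$ is smooth and rational, and $k[\hat X]=R$. It therefore suffices to prove that $k[X]$ is finitely generated.

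Let $B\subset G$ be a Borel subgroup with unipotent radical $U$. By Theorem \ref{tools}\eqref{gro} it is enough to treat $k[X]^U$. Put $\Phi:=k(X)^B$. The action of $\Ga$ commutes with $B$, so it induces a rational action on $\Phi$, and $\trdeg\Phi^{\Ga}\le1$. Hence $\trdeg\Phi\le2$. By the {\em centre} of a prime divisor $E\subset X$ on a projective model of $\Phi$ we mean the centre of $\ord_E|_\Phi$.

We claim that $\Phi$ has a smooth projective rational model $S$ such that
\begin{equation}\label{good}
\text{$\Cox(S)$ is finitely generated and all centres on $S$ have codimension at most one.}
\end{equation}
If $\trdeg\Phi\le1$, take a point or $\PP^1$. Otherwise $\Ga$ acts non-trivially on $\Phi$, and Proposition \ref{model} gives a model $S\in\cS$. The rational map $X\dashrightarrow S$ is flat on a dense open set, so only finitely many $E$ have a point as centre. The connected group $\Ga$ permutes these divisors, hence preserves each of them. For such an $E$ the valuation $\ord_E|_\Phi$ is thus invariant. It is also divisorial: it is non-trivial, and its residue field has transcendence degree at least $\dim E-\trdeg_\Phi k(X)=1$. By Proposition \ref{model} we can blow up $S$ inside $\cS$ until these centres are curves. The other centres keep their dimension, so \eqref{good} follows from Theorem \ref{surface}.

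If $E$ has centre $S$, then $\ord_E$ is trivial on $\Phi$. Otherwise its centre is a prime divisor $C(E)$, and $\ord_E|_\Phi=e_E\ord_{C(E)}$ for a positive integer $e_E$. A given prime divisor $C\subset S$ is the centre of only finitely many $E$, because these all occur in the divisor of any $g\in\Phi$ with $\ord_Cg\ne0$. By generic flatness, all but finitely many $C$ are the centre of some $E$.

Let $\Lambda$ be the lattice of weights of $B$-semi-invariant rational functions on $X$. Choose such functions $f_\lambda$ of weight $\lambda\in\Lambda$ with $f_{\lambda+\mu}=f_\lambda f_\mu$. The algebra $k[X]^U$ is spanned by the regular functions of the form $gf_\lambda$ with $g\in\Phi$. Only finitely many $E$ occur in the divisors of the $f_\lambda$. We can therefore choose a finite set $\cC$ of prime divisors of $S$ such that for every prime divisor $C\notin\cC$:
\begin{enumerate}[(i)]
\item $C=C(E)$ for at least one $E$;
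\item $\ord_Ef_\lambda=0$ for all $\lambda$ and all $E$ with $C(E)=C$.
\end{enumerate}
Let $M\subset\Lambda\times\ZZ^{\cC}$ consist of the pairs $(\lambda,d)$ satisfying
\[
\ord_Ef_\lambda\ge0\ \text{ if $E$ has centre $S$},\qquad
\ord_Ef_\lambda\ge e_Ed_{C(E)}\ \text{ if $C(E)\in\cC$}.
\]
Only finitely many of these linear inequalities are non-trivial, so $M$ is a finitely generated monoid. Consider the algebra homomorphism
\begin{equation}\label{onto}
\bigoplus_{(\lambda,d)\in M}H^0\Bigl(S,\sum_{C\in\cC}d_CC\Bigr)\longrightarrow k(X),\qquad g\mapsto gf_\lambda.
\end{equation}
By (ii) and the definition of $M$, each $gf_\lambda$ has non-negative order along every $E$. So the image lies in $k[X]^U$.

Conversely, let $gf_\lambda\ne0$ be regular, and put $d_C:=-\ord_Cg$ for $C\in\cC$. Then $(\lambda,d)\in M$. By (i) and (ii), $g$ has no pole outside $\cC$, so $gf_\lambda$ is in the image of \eqref{onto}. The image is therefore $k[X]^U$. The source of \eqref{onto} is finitely generated by \eqref{good} and Lemma \ref{monoid}, and the theorem follows.
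\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-surface}]
The Picard group of the surface $X$ is finitely generated. So the reduced identity component of $\Aut X$ fixes the class of a very ample line bundle, and is linear. Having positive dimension, it contains $\Gm$ or $\Ga$, and Theorem \ref{main} applies. In characteristic zero $\Aut X$ is smooth, and its Lie algebra is the space of global vector fields.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-groups}]
(1) We have $k[Z]^N\cong(k[Z]\otimes k[G/N])^G$ and $G$ is reductive, so it suffices to show that $k[G/N]$ is finitely generated. Let $U\supseteq N$ be the given maximal unipotent subgroup and $B^-$ an opposite Borel subgroup. If $N=U$, then $G/N$ has complexity zero. Otherwise the normalizer of $N$ in the nilpotent group $U$ has larger dimension than $N$. It therefore contains a subgroup $N'\supset N$ with $N'/N\cong\Ga$. This copy of $\Ga$ acts on $G/N$ from the right and commutes with $G$. The orbits of $B^-\times\Ga$ in the open set $B^-U/N$ are parametrized by $U/N'$, which has dimension at most one. So Theorem \ref{main} applies.

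(2) The subgroup $\Gm^r\times\Ga^{\min(s,1)}$ acts with complexity at most one.
\end{proof}

\section{The case of the remaining groups, and two examples}\label{converse}

In this section $\operatorname{char}k=0$.

\subsection{Proof of Theorem \ref{classification}}
All our counterexamples come from one threefold. It is built from a semidegree with a non-polynomial key form, a source of non-finitely generated algebras used by Mondal and Netzer \cite{MN}. We prove directly what we need. For $f\in k[u^{\pm1},v]$ and an indeterminate $\xi$, put
\[
\delta(f):=\deg_sf\bigl(s^2,\ s^5+s^{-2}+\xi s^{-3}\bigr).
\]
Let $w:=v-u^{-1}$ and $P:=w^2-u^5$. The monomials $u^iw^\epsilon P^j$, with $i\in\ZZ$, $\epsilon\in\{0,1\}$ and $j\ge0$, form a basis of $k[u^{\pm1},v]$. Their leading terms in $s$ are $(2\xi)^js^{2i+5\epsilon+2j}$, and these are linearly independent. So $\delta(f)$ is the maximum of $2i+5\epsilon+2j$ over the monomials occurring in $f$.

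\begin{lemma}\label{semidegree}
\mbox{}
\begin{enumerate}
\item $\delta(f)>\deg_vf$ for every non-constant $f\in k[u,v]$.
\item For every $j\ge1$ there is $g_j\in k[u,v]$ with $\deg_vg_j=2j$ and $\delta(g_j)\le2j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c(u)v^{\epsilon+2j}$ be the leading term of $f$ in $v$. Then $\delta(f)\ge2\deg c+5\epsilon+2j$. This proves the inequality unless $c$ is constant and $\epsilon=0$. In that case $j\ge1$. The coefficient of $v^{2j-1}$ in $cP^j$ is $-2jcu^{-1}$, and $f$ is a polynomial. So $u^{-1}wP^{j-1}$ occurs in $f$, and $\delta(f)\ge2j+1$.

(2) Start with $P^j$ and remove the negative powers of $u$ in order of decreasing degree in $v$. This is done by subtracting multiples of monomials $u^iw^\epsilon P^{j'}$ with $i\le-1$ and $j'<j$, all of which have $\delta\le2j+1$.
\end{proof}

Let $\Theta=\Gm\ltimes\Ga^2$ be the group of automorphisms of $\Spec k[u,v,\tau^{\pm1}]$ generated by the scalings of $\tau$ and the maps $(u,v,\tau)\mapsto(u+\alpha\tau,v+\beta\tau,\tau)$.

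\begin{prop}\label{threefold}
The algebra
\[
R:=\bigoplus_{d\ge0}\{f\in k[u,v]:\delta(f)\le6d\}\,\tau^d
\]
is not finitely generated. It is the ring of regular functions of a smooth quasi-affine $\Theta$-variety $Y$ which contains $\Spec k[u,v,\tau^{\pm1}]$ as an open orbit.
\end{prop}

\begin{proof}
Suppose that $R$ is finitely generated. By Lemma \ref{semidegree}(1) there is $\rho<6$ such that $\deg_vf\le\rho d$ for each of finitely many homogeneous generators $f\tau^d$. The same inequality then holds for all homogeneous elements. But $g_{3d}\tau^{d+1}\in R$ has degree $6d$ in $v$, a contradiction for large $d$.

In the variables $s,\xi$ we have
\[
\partial_v=s^3\partial_\xi,\qquad
\partial_u=\tfrac1{2s}\partial_s-\tfrac12\bigl(5s^6-2s^{-1}-3\xi s^{-2}\bigr)\partial_\xi.
\]
Both raise $\delta$ by at most $6$. So $\tau\partial_u$ and $\tau\partial_v$ preserve $R$, and $R$ is $\Theta$-stable.

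Let $\nu$ be the valuation of $k(u,v,\tau)$ given by $-\deg_s$ after the further substitution $\tau=\eta s^{-6}$, where $\eta$ is an indeterminate. Then $R=\{h\in k[u,v,\tau^{\pm1}]:\nu(h)\ge0\}$. Let $R'\subset R$ be the normalization of the algebra generated by the $\Theta$-translates of
\[
\tau,\quad\tau u,\quad\tau v,\quad\tau u^3,\quad\tau u^2P.
\]
It is finitely generated and $\Theta$-stable, and $R'[\tau^{-1}]=k[u,v,\tau^{\pm1}]$. The last two elements have the algebraically independent residues $\eta$ and $2\xi\eta$. Hence the centre of $\nu$ on $\Spec R'$ is a prime divisor, contained in $\{\tau=0\}$. Remove from $\Spec R'$ the other components of $\{\tau=0\}$ and the singular locus. The resulting variety $Y$ has $k[Y]=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $H=L\ltimes N$ be a Levi decomposition. If (c) holds, then $H$ is $L$ or $L\times\Ga$, and Theorem \ref{main} gives (a) and (b).

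Assume that (c) fails. We construct a smooth quasi-projective rational $H$-variety $X$ of complexity at most one such that $k[X]$ is not finitely generated. This contradicts (a). It also contradicts (b). Indeed, by \cite{Sum} and equivariant resolution, $X$ is the complement of a divisor $D$ in a smooth projective $H$-variety $\bar X$. The ring $k[X]$ is a quotient of $\bigoplus_{m\ge0}H^0(\bar X,mD)$, so $\Cox(\bar X)$ is not finitely generated by Lemma \ref{monoid}.

Suppose first that $L$ acts trivially on $N/[N,N]$. The Lie algebra of $N$ is generated by an $L$-stable complement of its derived algebra, so $H=L\times N$. As (c) fails, $\dim N\ge2$, and therefore $\dim N/[N,N]\ge2$. Thus $H$ maps onto $\Ga^2\subset\Theta$, and we can take $X:=Y$.

Otherwise $H$ maps onto $L\ltimes V$ for a non-trivial irreducible $L$-module $V$. Let $B\subset L$ be a Borel subgroup with maximal torus $T$. Choose $0\ne\ell\in V^*$ and a character $\chi$ of $B$ with $\ell(be)=\chi(b)\ell(e)$ for $b\in B$, $e\in V$. Since $V$ is non-trivial and irreducible, $\chi\ne1$. The formulas
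\[
b\cdot(u,v,\tau):=(u,v,\chi(b)^{-1}\tau),\qquad e\cdot(u,v,\tau):=(u,v+\ell(e)\tau,\tau)
\]
define a homomorphism $B\ltimes V\to\Theta$. Put
\[
X:=(L\ltimes V)\times^{B\ltimes V}Y=L\times^BY.
\]
This is a Zariski locally trivial bundle over $L/B$ with quasi-affine fibre $Y$, so it is smooth, rational and quasi-projective. Let $B^-=TU^-$ be the opposite Borel subgroup. Then $U^-\times Y$ is open in $X$, and $T\ltimes V$ has two-dimensional orbits on $Y$. So $B^-\ltimes V$ has an orbit of codimension at most one in $X$.

Finally, fix $e\in V$ with $\ell(e)=1$. For $h=f\tau^d\in R$, the function $(g,q)\mapsto\ell(g^{-1}e)^dh(q)$ on $L\times Y$ is invariant under $(g,q)\mapsto(gb^{-1},bq)$. It defines a regular function on $X$ which restricts to $h$ on the fibre $Y$. Hence $k[X]$ maps onto $R$, and it is not finitely generated.
\end{proof}

\subsection{Two rational surfaces}
Let $(x,y)$ be the standard chart of the Hirzebruch surface $\mathbb F_m$, with negative section $\Delta=\{y=\infty\}$. The sections of $n(\Delta+mF_\infty)$ are the polynomials $\sum_jc_j(x)y^{n-j}$ with $\deg c_j\le jm$. Fix distinct $b_1,\dots,b_r\in k$, a polynomial $c\in k[x]$, and $l\in\{3,4\}$, with $rl\le4m$. Put
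\[
z_i:=x-b_i,\qquad w:=y-c(x),\qquad P_i:=w^2-z_i.
\]
For each $i$, blow up the first $l$ infinitely near points of the branch $P_i=0$ at $z_i=w=0$. Call the resulting surface $S$, and let $E_{i1},\dots,E_{il}$ be the exceptional curves over $b_i$. Along $E_{ij}$ the orders of $z_i$, $w$, $P_i$ and $dx\wedge dy$ are $\min(j,2)$, $1$, $j$ and $j$ respectively. With $Z_i:=\sum_jjE_{ij}$ we have $K_S\sim-2\Delta-(m+2)F+\sum_iZ_i$. Consider
\[
D:=2(\Delta+mF_\infty)-\sum_iZ_i.
\]
It has degree one on each $E_{il}$, and degree zero on $\Delta$ and on the other components of the reducible fibres. Since $Z_i\le\frac l2F_{b_i}$, a multiple of $D$ is equivalent to an effective combination of $\Delta$ and vertical curves. Hence $D$ is nef, and
\begin{equation}\label{KD}
-K_S\cdot D=2m+4-rl.
\end{equation}
Let $T_\pi\subset T_S$ be the saturated invertible subsheaf tangent to the fibres. On $\mathbb F_m$ the vector field $\partial_y$ has divisor $2\Delta+mF_\infty$. Its contraction with $dx\wedge dy$ is $-dx$, so its order along $E_{ij}$ is $\min(j,2)-1-j$. For $j=1,2,3,4$ these orders are $-1,-1,-2,-3$.

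\begin{example}\label{ex-field}
Take $l=3$, $m=r=5$ and $c=0$. The vector field $z_1\cdots z_5\,\partial_y$ is regular on $S$, so $S$ is a Mori dream space by Corollary \ref{cor-surface}. By \eqref{KD}, $-K_S\cdot D=-1$, so $-K_S$ is not pseudo-effective. The group $\Aut^0S$ descends to $\mathbb F_5$ and preserves five fibres, so it acts by $y\mapsto\lambda y+g(x)$ with $\deg g\le5$. It fixes the blown-up points, which forces $g(b_i)=0$ and $\lambda^2=1$. Thus $\Aut^0S=\Ga$, and neither \cite{Kno} nor \cite{TVV} applies to $S$.
\end{example}

\begin{example}\label{ex-big}
Take $l=4$, $m=11$, $r=7$ and $c=x^{12}$. Then $(z_1\cdots z_7)^3\partial_y^{\otimes2}$ is a global section of $T_\pi^{\otimes2}\subset\operatorname{Sym}^2T_S$. It vanishes along the big divisor $4\Delta+F_\infty$, so $T_\pi$ is big. A vector bundle containing a big invertible subsheaf is big \cite[Lemma 2.3]{HLS}, so $T_S$ is big.

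We show that the nef divisor $D$ is not semiample, so that $S$ is not a Mori dream space \cite{HK}. Otherwise some $nD$, $n\ge 1$, has a section which does not vanish identically on $\Delta$. Up to a scalar it is a polynomial $f=y^{2n}+c_1(x)y^{2n-1}+\cdots$ with $\deg c_1\le11$, of order at least $4n$ along each $E_{i4}$. Comparing coefficients of $y^{2n-1}$ gives
\[
f=P_i^n+g(x)\,wP_i^{n-1}+(\text{terms of degree at most $2n-2$ in }y),\qquad g:=c_1+2nx^{12}.
\]
The monomial $z_i^aw^\epsilon P_i^j$, $\epsilon\in\{0,1\}$, has order $2a+\epsilon+4j$ along $E_{i4}$. Monomials of equal order cannot cancel there, because $P_i/z_i^2$ is non-constant on $E_{i4}$. Hence $2\ord_{b_i}g+1+4(n-1)\ge4n$, that is, $\ord_{b_i}g\ge2$. So the polynomial $g$ of degree $12$ has seven multiple roots, which is impossible.
\end{example}

\section{Appendix: two lemmas on finite generation}\label{appendix}

\begin{proof}[Proof of Lemma \ref{monoid}]
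Grade $\Cox(S)\otimes k[M]$ by $\Pic S$, giving the monomial of $m\in M$ the degree $-[D(m)]$. Its part of degree zero is isomorphic to the algebra in question. Indeed, the group generated by $M$ is free, so the linear equivalences involved can be chosen multiplicatively. The part of degree zero is spanned by the monomials of degree zero in finitely many homogeneous generators. The exponents of these monomials form a finitely generated monoid by Gordan's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
The nef cone is dual to a rational polyhedral cone, so the monoid of nef classes has finitely many generators $N_1,\dots,N_s$. They are semiample, hence so is the tautological bundle on $\PP(\bigoplus_i\cO(N_i))$. Its section ring $\bigoplus_{n\in\ZZ_{\ge0}^s}H^0(S,\sum n_iN_i)$ is therefore finitely generated; this is Zariski's lemma \cite[Lemma 2.8]{HK}. The image of this ring in $\Cox(S)$ contains all sections of nef classes.

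There are only finitely many curves $C$ with $C^2<0$, since their classes belong to every generating set of the effective monoid. A non-zero section of a class which is not nef is divisible by $z_C$ for one of them. By induction on the degree with respect to an ample divisor, these $z_C$ and the above image generate $\Cox(S)$.
\end{proof}

\end{document}
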